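\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\rr}{\varrho}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Li}{\mathcal{L}}

\title{Lyapunov exponents and the spectrum of twisted Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta_\rr$ be the Laplacian of a compact hyperbolic surface, twisted by an arbitrary finite dimensional representation $\rr$ of its fundamental group. We bound the number of eigenvalues outside any parabola wider than the one defined by the top Lyapunov exponent of $\rr$, with an explicit power saving over Weyl's law. This extends a theorem of Naud and Spilioti from representations of Teichm\"uller type to all representations and lowers their threshold. In rank one it improves Anantharaman's exponent. We also prove the essential spectral gap conjectured by Naud and Spilioti. Finally we show that the new threshold is optimal for all quasi-Fuchsian and almost all Hitchin representations, by proving a Weyl law for each Lyapunov exponent (along subsequences in the Hitchin case).
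\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
A flat vector bundle over a compact manifold carries a natural Laplacian. When the holonomy is not unitary this operator is in general not self-adjoint, and one would like to know where in the complex plane its large eigenvalues lie. In this paper we relate their position, on a hyperbolic surface, to the growth of parallel transport along geodesics.

Let $X=\Gamma\backslash\HH$ be a closed oriented hyperbolic surface and let $\rr:\Gamma\to\mathrm{GL}(V)$ be a representation on a complex vector space of dimension $d$. Sections of the flat bundle $E_\rr\to X$ are maps $F:\HH\to V$ with $F(\gamma x)=\rr(\gamma)F(x)$, and $\Delta_\rr$ is the non-negative hyperbolic Laplacian applied to each component. Its spectrum is discrete. Eigenvalues are always counted with algebraic multiplicity, and by M\"uller \cite{Muller},
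\begin{equation}\label{weyl}
\#\{\lambda\in\Sp(\Delta_\rr):|\lambda|\le T^2\}\sim d\,W(T),\qquad W(T):=\frac{\mathrm{Vol}(X)}{4\pi}T^2 .
\end{equation}
For $\sigma>1/2$ consider the parabolic region $\mathcal C_\sigma=\{s(1-s):1-\sigma\le\Re s\le\sigma\}$ and the counting function
$$M_\sigma(r):=\#\{\lambda\in\Sp(\Delta_\rr)\setminus\mathcal C_\sigma\ :\ r\le|\lambda|\le r+\sqrt r\}.$$
A window of this size contains on average about $r^{1/2}$ eigenvalues. For $q>0$ set
$$\delta(q):=\inf\Big\{s>0\ :\ \sum_{[\gamma]\neq 1}|\tr\rr(\gamma)|^q e^{-s\ell(\gamma)}<\infty\Big\},$$
where the sum is over conjugacy classes and $\ell$ is the translation length. Put $\delta:=\delta(1)$.

Naud and Spilioti \cite{NS} showed that $\Sp(\Delta_\rr)\subset\mathcal C_\delta$. Their main theorem concerns representations of \emph{Teichm\"uller type}. These satisfy, in addition to a norm bound, $|\tr\rr(\gamma)|\asymp e^{\beta\ell(\rho(\gamma))}$ for some $\beta>0$ and some point $\rho:\Gamma\to\mathrm{PSL}_2(\R)$ of the Teichm\"uller space $\mathcal T(X)$. For such $\rr$ they prove that $M_\sigma(r)=O(r^{1/2-\epsilon(\sigma)})$, with an unspecified $\epsilon(\sigma)>0$, when $\sigma>\delta_0:=\delta(2)/2$.

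\bigskip
Let $\chi_1\ge\dots\ge\chi_d$ be the Lyapunov exponents of parallel transport in $E_\rr$ along the geodesic flow, with respect to Liouville measure. Reversing time gives $\chi_i=-\chi_{d+1-i}$, so $\chi_1\geq0$. We define
$$\sigma_0:=\frac12+\chi_1,\qquad m_q(\sigma):=1-\frac{2}{2-\min(q,1)}\Big(q\big(\sigma-\tfrac12\big)+1-\delta(q)\Big),$$
and $m(\sigma):=\inf_{q>0}m_q(\sigma)$. Our main result is the following.

\begin{thm}\label{main1}
Let $\rr$ be any finite dimensional representation of $\Gamma$. For all $\sigma>1/2$, $q>0$ and $\epsilon>0$ we have, as $r\to+\infty$,
$$M_\sigma(r)=O\big(r^{\,m_q(\sigma)/2+\epsilon}\big).$$
Moreover $m(\sigma)<1$ if and only if $\sigma>\sigma_0$.
\end{thm}

Thus Weyl's law is beaten by a power outside $\mathcal C_\sigma$ for every $\sigma>\sigma_0$. If $m(\sigma)<0$, only finitely many eigenvalues lie outside $\mathcal C_\sigma$. To compare with \cite{NS}, recall that the Manhattan curve $\mathfrak C$ of $\rho$ is the boundary of the set of $(a,b)$ with $\sum_{[\gamma]}e^{-a\ell(\rho(\gamma))-b\ell(\gamma)}<\infty$. It is convex and analytic, and it is a line only if the deformation $\rho$ is trivial \cite{Burger,Sharp}. Let $-I(\rho)$ be its slope at $(0,1)$.

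\begin{cor}\label{teich}
If $\rr$ is of Teichm\"uller type, then $\sigma_0=\frac12+\beta I(\rho)\le\delta_0$, and the inequality is strict unless the deformation $\rho$ is trivial. In addition $m(\sigma)\le1-4(\sigma-\delta_0)$.
\end{cor}
\begin{proof}
Here $(-q\beta,\delta(q))\in\mathfrak C$. By Proposition \ref{exponents} below, $\chi_1=\delta'(0^+)=\beta I(\rho)$. Convexity gives $\delta(2)\ge1+2\chi_1$, and by analyticity equality forces $\mathfrak C$ to be a line. Finally $m_2(\sigma)=1-4(\sigma-\delta_0)$.
\end{proof}

For $q=1$ the exponent is $m_1(\sigma)=2(\delta-\sigma)$. Close to $\delta$ more is true. The next statement was conjectured in \cite[\S7]{NS}.

\begin{thm}\label{main2}
For every $\rr$ there is $\epsilon>0$ such that $\Sp(\Delta_\rr)\setminus\mathcal C_{\delta-\epsilon}$ is finite.
\end{thm}

We now turn to lower bounds. Write the eigenvalues as $\lambda_j=1/4+r_j^2$ with $\Re r_j\ge0$, so that $\lambda_j\notin\mathcal C_\sigma$ means $|\Im r_j|>\sigma-1/2$. Let $D_x$ be the Dirac mass at $x$. We say that the \emph{band Weyl law} holds if, weakly as $T\to+\infty$,
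\begin{equation}\label{band}
\nu_T:=\frac1{W(T)}\sum_{|\lambda_j|\le T^2}D_{\Im r_j}\ \longrightarrow\ \sum_{i=1}^dD_{\chi_i}.
\end{equation}
If (\ref{band}) holds, even along one sequence of $T$, then for each $1/2<\sigma<\sigma_0$ a positive proportion of the spectrum is outside $\mathcal C_\sigma$ along that sequence. The threshold $\sigma_0$ is then optimal.

\begin{defi}
The representation $\rr$ is \emph{Borel Anosov} if the pull-back of $E_\rr$ to the unit tangent bundle splits into continuous line bundles $L_1\oplus\dots\oplus L_d$, invariant under parallel transport $\rr_t$ along the geodesic flow, with $\|\rr_t|_{L_{i+1}}\|\le Ce^{-ct}\|\rr_t|_{L_i}\|$ for $t\ge0$ and some $C,c>0$. Let $\mu_i(\gamma)$ be the eigenvalues of $\rr(\gamma)$ by decreasing modulus, and let $\chi_i^-$ and $\chi_i^+$ be the infimum and supremum of $\log|\mu_i(\gamma)|/\ell(\gamma)$ over $\gamma\ne1$. We call $\rr$ \emph{separated} if moreover $\chi_{i+1}^+<\chi_i^-$ for all $i<d$.
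\end{defi}

For $\rho\in\mathcal T(X)$ we write $\Sym^n\rho$ for the $n$-th symmetric power of a lift of $\rho$ to $\mathrm{SL}_2(\R)$. These are the basic examples of Teichm\"uller type in \cite{NS}.

\begin{thm}\label{main3}
\begin{enumerate}
\item The band Weyl law holds for every separated representation. This includes all quasi-Fuchsian representations into $\mathrm{SL}_2(\C)$, and $\Sym^n\rho$ for $n=1,2$ and all $\rho\in\mathcal T(X)$.
\item Fix $d\ge2$. Every sequence $T\to+\infty$ has a subsequence along which the band Weyl law holds for Lebesgue almost every Hitchin representation into $\mathrm{SL}_d(\R)$, and for $\Sym^{d-1}\rho$ for almost every $\rho\in\mathcal T(X)$.
\end{enumerate}
\end{thm}

This addresses the questions on Hitchin representations and on band structure raised in \cite[\S7]{NS}. We do not prove (\ref{band}) for all representations; see \S6.

\bigskip
The closest earlier results concern damped waves. Sj\"ostrand \cite{Sj} proved that most eigenvalues concentrate near the mean damping. Klein \cite{Klein} treated matrix valued damping and showed that the eigenvalues outside the band bounded by the extreme Lyapunov exponents have density zero, with no rate. For a character $\rr(\gamma)=e^{\int_\gamma\omega}$, Anantharaman \cite{An} obtained the bound of Theorem \ref{main1} with the entropy exponent
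$$H=\inf_{q>0}\big(\delta(q)-q(\sigma-\tfrac12)\big)$$
in place of $m(\sigma)$. The factor $2/(2-\min(q,1))$ makes $m(\sigma)$ strictly smaller than $H$ whenever $-\infty<H<1$, so Theorem \ref{main1} is also new in rank one. Gong \cite{Gong} studied shrinking bands in the scalar case, and Gong and Jin \cite{GJ} proved sublinear lower bounds. A band structure for transfer operators is due to Faure and Tsujii \cite{FT}.

Our use of Hilbert--Schmidt norms at logarithmic time is inspired by Dyatlov's improved fractal Weyl bound for convex co-compact manifolds \cite{Dy}; see also \cite{Soares,Cun}. Theorem \ref{main2} is an analogue of Naud's gap \cite{Naud}, which rests on Dolgopyat's method \cite{Dol}. As in Dyatlov--Jin \cite{DJ} we derive it from a fractal uncertainty principle, in the version of Backus, Leng and Tao \cite{BLT}.

\bigskip
In \S2 we relate $\delta(q)$ to norms and to $\chi_1$. In \S3 we bound the eigenvalues of $\Delta_\rr$ by the singular values of a scalar matrix and prove Theorem \ref{main1}. In \S4 we construct a doubling measure adapted to $\rr$ and prove Theorem \ref{main2}. Theorem \ref{main3} is proved in \S5.

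\section{Critical exponents and the top Lyapunov exponent}
We use the disc model, with origin $o$, and put $|\gamma|=\dist(o,\gamma o)$. Hermitian metrics on $V$ and $E_\rr$ are fixed. We write $\phi_t$ for the geodesic flow on $SX\simeq S^*X$ and $\Li$ for the Liouville probability measure.

A flat subbundle puts $\Delta_\rr$ and the cocycle $\rr_t$ in block triangular form. Passing to the semisimplification therefore changes neither the spectrum nor the Lyapunov exponents, and it does not change traces. \emph{In \S\S2--4 we assume that $\rr$ is semisimple.}

\begin{propo}\label{exponents}
For $q>0$, the number $\delta(q)$ is the abscissa of convergence of $\sum_{\gamma\in\Gamma}\|\rr(\gamma)\|^qe^{-s|\gamma|}$. The function $\delta(q)$ is convex, $\delta(q)\ge1+q\chi_1$, and $(\delta(q)-1)/q\to\chi_1$ as $q\to0^+$.
\end{propo}
\begin{proof}
Call this abscissa $\tilde\delta(q)$. It is convex by H\"older's inequality. Parallel transport from a point near $o$ to a point near $\gamma o$ has norm $\asymp\|\rr(\gamma^{-1})\|$. Integrating in polar coordinates, we find that $\tilde\delta(q)-1$ is the abscissa of convergence of
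$$\int_0^\infty e^{-st}I_q(t)\,dt,\qquad I_q(t)=\int_{SX}\|\rr_t(v)\|^q\,d\Li(v).$$
By Kingman's theorem $\chi_1=\inf_{t>0}t^{-1}\int\log\|\rr_t\|\,d\Li$. Jensen's inequality gives $I_q(t)\ge e^{qt\chi_1}$, hence $\tilde\delta(q)\ge1+q\chi_1\geq 1$.

Given $\epsilon>0$, choose $L>0$ and a smooth function $f\ge L^{-1}\log\|\rr_L\|$ with $\int f\,d\Li\le\chi_1+\epsilon$. Subadditivity yields $\log\|\rr_t(v)\|\le\int_0^tf(\phi_uv)\,du+C$. By \cite[Prop.~3.2]{Kifer},
$$\lim_{t\to\infty}\frac1t\log\int e^{q\int_0^tf\circ\phi_u\,du}\,d\Li=P(qf)-1,$$
where $P$ is the topological pressure. Since $\Li$ is the measure of maximal entropy, $P(qf)=1+q\int f\,d\Li+O(q^2)$. Thus $(\tilde\delta(q)-1)/q\to\chi_1$.

It remains to see that $\delta(q)=\tilde\delta(q)$. Each conjugacy class contains an element with $|\gamma|\le\ell(\gamma)+C$, so $\delta(q)\le\tilde\delta(q)$. Conversely, the span of $\rr(\Gamma)$ is a semisimple algebra, on which the form $\tr(ab)$ is non-degenerate. Hence there are $g_1,\dots,g_k\in\Gamma$ such that
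$$\|\rr(\gamma)\|\le C\max_i|\tr\rr(\gamma g_i)|\qquad(\gamma\in\Gamma).$$
Our series is therefore at most $C\sum_{\gamma\in\Gamma}|\tr\rr(\gamma)|^qe^{-s|\gamma|}$.

Let $\gamma\neq1$ have length $\ell$. If $go$ is at distance $R$ from the axis of $\gamma$, then $\sinh(|g^{-1}\gamma g|/2)=\cosh R\,\sinh(\ell/2)$, so $|g^{-1}\gamma g|\ge\ell+2R-C$. Modulo the centralizer of $\gamma$, there are $O(\ell e^R)$ orbit points within distance $R$ of the axis. For $s>1/2$ the sum of $e^{-s|\cdot|}$ over the class of $\gamma$ is thus $O(\ell e^{-s\ell})$. This gives $\tilde\delta(q)\le\max(\delta(q),1/2)$, and we conclude because $\tilde\delta(q)\ge1$.
\end{proof}

It follows that $q(\sigma-\frac12)+1-\delta(q)>0$ for some $q>0$ exactly when $\sigma-\frac12>\chi_1$. This is the last assertion of Theorem \ref{main1}.

\section{Wave kernels and Schatten norms}
Write eigenvalues as $\lambda=s(1-s)$ with $\Re s\ge1/2$. The operator $\Delta_\rr$ is a first order perturbation of a non-negative self-adjoint one, so $\Re\lambda\ge-C$ and $|\Im\lambda|\le C(1+|\lambda|)^{1/2}$. Hence $\Re s$ is bounded. Fix $\sigma>1/2$, and for large $T$ consider the multiset
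$$\Lambda_T:=\{s\ :\ s(1-s)\in\Sp(\Delta_\rr),\ \Re s\ge\sigma,\ |\Im s-T|\le1\}.$$
The eigenvalues counted by $M_\sigma(T^2)$ come from $\Lambda_T$ or from the same set for the complex conjugate representation, which has the same $\delta(q)$. So it is enough to study $\Lambda_T$. Constants below do not depend on $T$.

We denote by $\|\cdot\|_p$ the Schatten (quasi-)norm, $0<p\le\infty$. We will use H\"older's inequality for these norms, the triangle inequality for $\|\cdot\|_p^{\min(p,1)}$, complex interpolation, and Weyl's inequality, by which the $\ell^p$ norm of the eigenvalues of a compact operator $B$ is at most $\|B\|_p$; see \cite{GK,Simon}.

\subsection{An integral operator}
Fix a non-zero $a\ge0$ in $C_c^\infty((-\frac12,\frac12))$ and set
$$k(r)=e^{-iTr}a(r-\log T),\qquad KF(x)=\int_{\HH}k(\dist(x,y))F(y)\,dy .$$
Then $K$ is a smoothing operator on $L^2(X,E_\rr)$ which commutes with $\Delta_\rr$.

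\begin{lem}\label{transform}
For $T$ large there are eigenvalues $h(s)$ of $K$, indexed with multiplicity by $s\in\Lambda_T$, such that $|h(s)|\ge c\,T^{\Re s-1/2}$.
\end{lem}
\begin{proof}
On an eigenfunction with eigenvalue $s(1-s)$, the operator $K$ acts by
$$h(s)=2\pi\int_0^\infty k(r)P_{s-1}(\cosh r)\sinh r\,dr,$$
where $P_{s-1}$ is the Legendre function. It also preserves the generalized eigenspace. Any eigenspace of $K$ in that space is $\Delta_\rr$-invariant and so contains an eigenfunction. Hence $h(s)$ is the only eigenvalue of $K$ there.

We have the classical expansion $P_{s-1}(\cosh r)=\mathbf c(s)\Phi_s(r)+\mathbf c(1-s)\Phi_{1-s}(r)$, with
$$\mathbf c(s)=\frac{\Gamma(s-1/2)}{\sqrt\pi\,\Gamma(s)},\qquad\Phi_s(r)=e^{(s-1)r}\,{}_2F_1\big(\tfrac12,1-s;\tfrac32-s;e^{-2r}\big).$$
For $s\in\Lambda_T$ and $r\geq1$, both hypergeometric factors are $1+O(e^{-2r})$, and $|\mathbf c(s)|\asymp|\mathbf c(1-s)|\asymp T^{-1/2}$. Therefore
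$$h(s)=\pi\mathbf c(s)\,T^{s-iT}\int a(u)e^{(s-iT)u}du+O\big(T^{\Re s-5/2}+T^{1/2-\Re s}\big).$$
The integral has real part at least $\cos(\frac12)\int a(u)e^{u\Re s}du$. Since $\Re s\ge\sigma>1/2$, the first term dominates.
\end{proof}

\subsection{Reduction to a scalar matrix}
Choose a real $\kappa\in C_c^\infty(\HH)$ with $\sum_\gamma\kappa(\gamma x)^2=1$, and an open ball $\mathcal B$ of center $o$ and radius $R_0$ containing its support. Set
$$\Gamma_T=\{\gamma\in\Gamma:\big||\gamma|-\log T\big|\le2R_0+1\},\qquad w_\gamma=\|\rr(\gamma)\|.$$
Let $\xi_\gamma,\eta_\gamma\in S^1$ be the directions of $\gamma o$ and $\gamma^{-1}o$ seen from $o$. By discreteness of $\Gamma$,
\begin{equation}\label{sep}
\text{an arc of length $1/T$ contains $\xi_\gamma$ or $\eta_\gamma$ for only $O(1)$ elements $\gamma\in\Gamma_T$.}
\end{equation}
Let $b_\xi(x)=\log\frac{|x-\xi|^2}{1-|x|^2}$ be the Busemann function. For $\psi\in C_c^\infty(\mathcal B)$ put
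$$F_\psi(\eta,\xi)=\int_{\HH}\psi(x)e^{-iT(b_\eta(x)+b_\xi(x))}dx,$$
and define two matrices on $\ell^2(\Gamma_T)$:
$$\mathbf F_\psi=\big(F_\psi(\eta_\gamma,\xi_{\gamma'})\big)_{\gamma,\gamma'},\qquad\mathbf D=\mathrm{diag}(w_\gamma).$$

\begin{propo}\label{reduction}
Let $0<p\le\infty$ and let $k_0$ be a fixed integer. Suppose that $\|\mathbf D^{1/2}\mathbf F_\psi\mathbf D^{1/2}\|_p\le Y\|\psi\|_{C^{k_0}}$ for all $\psi$. Then the family $(T^{\Re s-1/2})_{s\in\Lambda_T}$ has $\ell^p$ norm $O(Y)$.
\end{propo}
\begin{proof}
Define $RF=\kappa F\in L^2(\HH,V)$ and $Sf(x)=\sum_\gamma\rr(\gamma)(\kappa f)(\gamma^{-1}x)$. Then $SR=\mathrm{Id}$, so $K$ has the same non-zero eigenvalues as $RKS$, whose kernel is
$$\sum_{\gamma\in\Gamma_T}\kappa(x)\,k(\dist(x,\gamma y))\,\kappa(y)\,\rr(\gamma).$$
In the hyperboloid model, the Cartan decomposition of $\gamma$ shows that
$$2\cosh\dist(x,\gamma y)-e^{|\gamma|+b_{\xi_\gamma}(x)+b_{\eta_\gamma}(y)}$$
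is a bilinear form in $(x,y)$ with bounded coefficients. Thus
$$\dist(x,\gamma y)=|\gamma|+b_{\xi_\gamma}(x)+b_{\eta_\gamma}(y)+O(1/T)\quad\text{in }C^\infty(\mathcal B\times\mathcal B),$$
and consequently
$$\kappa(x)k(\dist(x,\gamma y))\kappa(y)=e^{-iTb_{\xi_\gamma}(x)}A_\gamma(x,y)e^{-iTb_{\eta_\gamma}(y)},$$
with $A_\gamma$ bounded in $C^\infty$ uniformly in $\gamma$ and $T$.

Take $\psi_0\in C_c^\infty(\mathcal B)$ equal to $1$ on the support of $\kappa$, and let $\psi_j(x)=\psi_0(x)e^{ij\cdot x}$ for $j\in\Z^2$. Expanding in Fourier series,
$$A_\gamma(x,y)=\sum_{\iota=(j,l)\in\Z^4}c_\gamma(\iota)\psi_j(x)\psi_l(y),\qquad|c_\gamma(\iota)|\le\varepsilon_\iota^2,$$
where $\varepsilon_\iota>0$ is rapidly decreasing and independent of $\gamma$ and $T$. Define $U_j:\ell^2(\Gamma_T,V)\to L^2(\HH,V)$ and $U'_l:L^2(\HH,V)\to\ell^2(\Gamma_T,V)$ by
$$U_jv=\sum_\gamma\psi_je^{-iTb_{\xi_\gamma}}v_\gamma,\qquad(U_l'f)_\gamma=\int\psi_le^{-iTb_{\eta_\gamma}}f\,dy .$$
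Let $\Theta_\iota$ be block diagonal with blocks $c_\gamma(\iota)\rr(\gamma)/(\varepsilon_\iota^2w_\gamma)$, so that $\|\Theta_\iota\|\le1$. We obtain
$$RKS=\sum_{\iota=(j,l)}\big(\varepsilon_\iota U_j\mathbf D^{1/2}\Theta_\iota\big)\big(\varepsilon_\iota\mathbf D^{1/2}U'_l\big).$$
This factors $RKS$ through $\bigoplus_\iota\ell^2(\Gamma_T,V)$. The product of the two factors in the opposite order is an operator $B$ with the same non-zero eigenvalues. Its block of index $(\iota,\iota')=((j,l),(j',l'))$ is
$$\varepsilon_\iota\varepsilon_{\iota'}\big(\mathbf D^{1/2}\mathbf F_{\psi_l\psi_{j'}}\mathbf D^{1/2}\otimes\mathrm{Id}_V\big)\Theta_{\iota'} .$$
Since $\|\psi_l\psi_{j'}\|_{C^{k_0}}$ grows polynomially, summing over the blocks gives $\|B\|_p=O(Y)$. Weyl's inequality and Lemma \ref{transform} finish the proof.
\end{proof}

\subsection{Two bounds on oscillatory integrals}
Put $\Phi(\eta,\xi)=-2\log|\xi-\eta|$.
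\begin{lem}\label{osc}
\begin{enumerate}
\item We have $\|\mathbf F_\psi\|_\infty\le C\|\psi\|_{C^0}$.
\item We have
$$F_\psi(\eta,\xi)=T^{-1/2}e^{iT\Phi(\eta,\xi)}G(\eta,\xi)+O(T^{-1}\|\psi\|_{C^1}),$$
where $G$ vanishes on a fixed neighbourhood of the diagonal and $\|G\|_{C^j}\le C_j\|\psi\|_{C^{j+1}}$ for all $j$. In particular $|F_\psi|\le CT^{-1/2}\|\psi\|_{C^1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix a real cutoff $\tilde\kappa$ equal to $1$ on $\mathcal B$. For each $x$, the map $\xi\mapsto\nabla b_\xi(x)$ is a diffeomorphism onto the unit circle of $T_x\HH$. So on the support of $\tilde\kappa$ the functions $(b_\xi-b_{\xi'})/|\xi-\xi'|$ are bounded in $C^\infty$ and have gradient bounded away from zero. Integrating by parts,
$$\Big|\int\tilde\kappa^2e^{iT(b_\xi-b_{\xi'})}dx\Big|\le C(1+T|\xi-\xi'|)^{-2}.$$
By (\ref{sep}) and Schur's test, the map $U:v\mapsto\sum v_\gamma\tilde\kappa e^{-iTb_{\xi_\gamma}}$ is uniformly bounded from $\ell^2$ to $L^2$. So is the analogous map $U'$ built from the $\eta_\gamma$. Now $\mathbf F_\psi={}^tU'\,\psi\,U$.

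(2) For $\xi\ne\eta$, let $(u,n)$ be Fermi coordinates along the geodesic from $\eta$ to $\xi$, where $n$ is the signed distance to it and $u=0$ at the projection of $o$. Then $dx=\cosh n\,du\,dn$ and
$$b_\eta+b_\xi=2\log\cosh n+2\log(|\xi-\eta|/2).$$
If $|\xi-\eta|\le2c$ with $c$ small, the gradient of this phase is bounded away from zero on $\mathcal B$ (also when $\xi=\eta$). One integration by parts then gives $F_\psi=O(T^{-1}\|\psi\|_{C^1})$. If $|\xi-\eta|\ge c$, the coordinates depend smoothly on $(\eta,\xi)$ and
$$F_\psi=2^{2iT}e^{iT\Phi}\int e^{-2iT\log\cosh n}\Big(\cosh n\int\psi\,du\Big)dn .$$
The phase in $n$ is strictly convex and independent of $(\eta,\xi)$. By van der Corput's lemma, the last integral and its derivatives of order $j$ in $(\eta,\xi)$ are $O(T^{-1/2}\|\psi\|_{C^{j+1}})$. A cutoff in $|\xi-\eta|$ joins the two cases.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
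Let $\|\psi\|_{C^1}\le1$ and write $\mathbf F=\mathbf F_\psi$. By Proposition \ref{exponents},
$$Z:=\sum_{\gamma\in\Gamma_T}w_\gamma^q=O(T^{\delta(q)+\epsilon})$$
for all $\epsilon>0$. Lemma \ref{osc} (2) gives
\begin{equation}\label{HS}
\|\mathbf D^{q/2}\mathbf F\mathbf D^{q/2}\|_2\le CT^{-1/2}Z.
\end{equation}

Suppose first that $q\le1$, and let $p=2q/(2-q)$. The matrix $\mathbf D^{(1-q)/2}$ has Schatten norm $Z^{(1-q)/(2q)}$ for the exponent $2q/(1-q)$, and $\frac1p=\frac12+2\cdot\frac{1-q}{2q}$. We multiply the matrix in (\ref{HS}) by it on both sides. H\"older's inequality gives
$$\|\mathbf D^{1/2}\mathbf F\mathbf D^{1/2}\|_p\le CT^{-1/2}Z^{1/q}.$$
By Proposition \ref{reduction}, $\#\Lambda_T\cdot T^{p(\sigma-1/2)}\le CT^{-p/2}Z^{p/q}$. Up to an arbitrarily small loss, $\#\Lambda_T$ is thus bounded by $T$ to the power
$$\frac{2(\delta(q)-q\sigma)}{2-q}=m_q(\sigma).$$

Suppose now that $q>1$. The family $\mathbf D^{zq/2}\mathbf F\mathbf D^{zq/2}$ is bounded in operator norm on $\Re z=0$, by Lemma \ref{osc} (1), and it satisfies the bound (\ref{HS}) on $\Re z=1$. Interpolating at $z=1/q$,
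$$\|\mathbf D^{1/2}\mathbf F\mathbf D^{1/2}\|_{2q}\le C(T^{-1/2}Z)^{1/q}.$$
Hence $\#\Lambda_T\cdot T^{2q(\sigma-1/2)}\le CT^{-1}Z^2$, and the exponent is $2\delta(q)-1-2q(\sigma-\frac12)=m_q(\sigma)$. Taking $T=\sqrt r$ proves the theorem. \qed

\section{Conformal measures and the essential spectral gap}
The spectrum of $\Delta_\rr$ is the union of the spectra of the irreducible summands of $\rr$. By Proposition \ref{exponents}, $\delta$ is the largest of their critical exponents. We may therefore assume in this section that $\rr$ is irreducible. Our aim is to gain a power of $T$ when the Hilbert--Schmidt norm in (\ref{HS}), for $q=1$, is replaced by the operator norm.

\subsection{A shadow lemma}
Let $I(\xi,r)\subset S^1$ be the arc of center $\xi$ and length $2r$. The next lemma adapts the constructions of Patterson \cite{Pat} and Sullivan \cite{Sul} to matrix weights. It is a counterpart of Feng's Gibbs property for irreducible matrix products \cite{Feng}.

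\begin{lem}\label{shadow}
There is a probability measure $\mu$ on $S^1$ with the following property. If $0<r\le1$, $\xi\in S^1$ and $\dist(\gamma o,(1-r)\xi)\le R$, then
$$\mu(I(\xi,r))\asymp r^\delta\|\rr(\gamma)\|,$$
with constants depending on $R$ but not on $r,\xi,\gamma$. In particular $\mu$ has full support and is doubling: $\mu(I(\xi,2r))\le C\mu(I(\xi,r))$.
\end{lem}
\begin{proof}
Let $\mathcal S$ be the unit sphere of $\mathrm{End}(V)$. The group acts on $\overline{\HH}\times\mathcal S$ by $g(x,A)=(gx,\rr(g)A/\|\rr(g)A\|)$. By \cite[Lemma 3.1]{Pat} there is a non-decreasing function $\theta>0$, with $\theta(t+u)/\theta(t)\to1$ as $t\to\infty$ for each $u$, such that the measure
$$\sum_\gamma\theta(|\gamma|)\,\|\rr(\gamma)\|\,e^{-s|\gamma|}D_{\gamma(o,\mathrm{Id})}$$
is finite for $s>\delta$ and infinite for $s=\delta$. Normalize it, and let $\hat\mu$ be a weak limit as $s\downarrow\delta$. This is a probability measure on $S^1\times\mathcal S$. Comparing the weights of $\gamma$ and $g\gamma$ gives, for Borel sets $E$,
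\begin{equation}\label{conf}
\hat\mu(gE)=\int_E|g'(\xi)|^\delta\,\|\rr(g)A\|\,d\hat\mu(\xi,A).
\end{equation}
The support of $\hat\mu$ is thus $\Gamma$-invariant, and it projects onto $S^1$.

For a non-empty, non-dense open arc $J$, let $V_J\ne0$ be the span of the ranges of all $A$ such that $(\xi,A)\in\operatorname{supp}\hat\mu$ for some $\xi\in J$. Then $V_J$ increases with $J$, and $V_{gJ}=\rr(g)V_J$. Any such arc is mapped into any other by some element of $\Gamma$, so all the $V_J$ have the same dimension. Nested arcs therefore give the same space, and it follows that $V_J$ does not depend on $J$. This space is invariant, so it equals $V$.

As a result $\int_{J\times\mathcal S}\|MA\|\,d\hat\mu>0$ for every non-zero $M\in\mathrm{End}(V)$. Each arc of length at least $c_0$ contains one of finitely many fixed arcs. By compactness of $\mathcal S$ we deduce that
\begin{equation}\label{spread}
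\int_{J\times\mathcal S}\|MA\|\,d\hat\mu\asymp\|M\|
\end{equation}
uniformly over all $M$ and all arcs $J$ of length at least $c_0$.

Let $\mu$ be the projection of $\hat\mu$ to $S^1$. For $\zeta\in I(\xi,r)$ we have
$$|(\gamma^{-1})'(\zeta)|=\frac{1-|\gamma o|^2}{|\gamma o-\zeta|^2}\asymp r^{-1}.$$
So the length of $J=\gamma^{-1}I(\xi,r)$ is bounded below, and $|\gamma'|\asymp r$ on $J$. The estimate follows from (\ref{conf}) and (\ref{spread}). Doubling follows because, by cocompactness, one $\gamma$ serves for both $r$ and $2r$.
\end{proof}

Let $\mu'$ be the measure given by the lemma for the dual representation $\gamma\mapsto{}^t\rr(\gamma^{-1})$, which has the same $\delta$. For $\gamma\in\Gamma_T$ put $I_\gamma=I(\xi_\gamma,1/T)$ and $I'_\gamma=I(\eta_\gamma,1/T)$. Then
\begin{equation}\label{mass}
\mu(I_\gamma)\asymp\mu'(I'_\gamma)\asymp T^{-\delta}w_\gamma .
\end{equation}
By (\ref{sep}) each of these two families of arcs has bounded overlap. In particular $\sum_{\Gamma_T}w_\gamma=O(T^\delta)$.

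\subsection{Proof of Theorem \ref{main2}}
We use the following one-dimensional case of \cite[Theorem 1.4]{BLT}.

\begin{thm}[Backus--Leng--Tao]\label{fup}
Let $\mu,\mu'$ be doubling probability measures whose supports are compact intervals $J,J'$. Let $\Phi$ be real and smooth on $J'\times J$, with $\partial_\eta\partial_\xi\Phi$ nowhere zero. Then there are $C,\epsilon_0>0$ such that for all $T\ge1$ and all $f,g$,
$$\Big|\iint e^{iT\Phi(\eta,\xi)}f(\eta)g(\xi)\,d\mu'(\eta)\,d\mu(\xi)\Big|\le CT^{-\epsilon_0}\|f\|_{L^2(\mu')}\|g\|_{L^2(\mu)} .$$
\end{thm}

The non-orthogonality hypothesis of \cite{BLT} holds here, as one sees by integrating $\partial_\eta\partial_\xi\Phi$ over rectangles. In angular coordinates our phase satisfies $|\partial_\eta\partial_\xi\Phi|=2|\xi-\eta|^{-2}$. The restrictions of $\mu$ and $\mu'$ to closed arcs are doubling. So the theorem applies to any two disjoint closed arcs.

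Let $\|\psi\|_{C^6}\le1$. The remainder in Lemma \ref{osc} (2) contributes $O(T^{-1}\sum w_\gamma)=O(T^{\delta-1})$ to the Hilbert--Schmidt norm of $\mathbf D^{1/2}\mathbf F_\psi\mathbf D^{1/2}$. For the main term, a fixed partition of unity reduces us to the case where $G$ is supported in a fixed compact subset of the interior of $J'\times J$, with $J,J'$ disjoint closed arcs.

We work in angular coordinates. For $|u|,|u'|\le2$ and $T$ large, the function
$$\tilde G(\eta,\xi,u,u')=e^{iT\left(\Phi(\eta+\frac uT,\,\xi+\frac{u'}T)-\Phi(\eta,\xi)\right)}\,G\big(\eta+\tfrac uT,\xi+\tfrac{u'}T\big)$$
is supported in $J'\times J$ with respect to $(\eta,\xi)$ and is bounded in $C^5$. After a cutoff in $(u,u')$, a Fourier expansion gives for $|u|,|u'|\le1$
$$\tilde G=1_{J'}(\eta)1_J(\xi)\sum_lc_l\,e_l(\eta,u)\,e_l'(\xi,u'),\qquad|e_l|=|e'_l|=1,\quad\sum_l|c_l|\le C.$$
For every $\eta\in I'_\gamma$ and $\xi\in I_{\gamma'}$ we have
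$$(e^{iT\Phi}G)(\eta_\gamma,\xi_{\gamma'})=e^{iT\Phi(\eta,\xi)}\,\tilde G\big(\eta,\xi,T(\eta_\gamma-\eta),T(\xi_{\gamma'}-\xi)\big).$$
Average this identity over $I'_\gamma\times I_{\gamma'}$ with respect to $\mu'\otimes\mu$. For unit vectors $x,y\in\ell^2(\Gamma_T)$ we get
$$\sum_{\gamma,\gamma'}x_\gamma\sqrt{w_\gamma}\,(e^{iT\Phi}G)(\eta_\gamma,\xi_{\gamma'})\sqrt{w_{\gamma'}}\,y_{\gamma'}=\sum_lc_l\iint_{J'\times J}e^{iT\Phi}f_l(\eta)g_l(\xi)\,d\mu'\,d\mu,$$
where
$$|f_l|\le\sum_\gamma\frac{|x_\gamma|\sqrt{w_\gamma}}{\mu'(I'_\gamma)}1_{I'_\gamma},\qquad|g_l|\le\sum_\gamma\frac{|y_\gamma|\sqrt{w_\gamma}}{\mu(I_\gamma)}1_{I_\gamma}.$$
By (\ref{mass}) and bounded overlap, $\|f_l\|_{L^2(\mu')}$ and $\|g_l\|_{L^2(\mu)}$ are $O(T^{\delta/2})$. Theorem \ref{fup} now yields, for some $0<\epsilon_1\le1/4$,
$$\|\mathbf D^{1/2}\mathbf F_\psi\mathbf D^{1/2}\|_\infty\le CT^{\delta-1/2-\epsilon_1}.$$
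Apply Proposition \ref{reduction} with $p=\infty$ and $\sigma=3/4$. Every $s\in\Lambda_T$ satisfies $\Re s\le\delta-\epsilon_1+O(1/\log T)$. The same argument applies to the conjugate representation. Since $\delta\ge1$, the theorem follows with $\epsilon=\epsilon_1/2$. \qed

\section{Band structure for Anosov representations}

\subsection{Invariant subspaces and a local Weyl law}
Take $c$ large and let $A=(\Delta_\rr+c)^{1/2}$. By Seeley's theorem \cite{Shubin}, $A$ is a classical pseudodifferential operator of order one. In a flat local frame its full symbol is scalar, and equal to that of the self-adjoint operator $(\Delta_X+c)^{1/2}$. It has the same generalized eigenspaces as $\Delta_\rr$, with eigenvalues $z_j=\sqrt{\lambda_j+c}$. The numbers $\Im z_j$ are bounded and $z_j-r_j\to0$. By (\ref{weyl}) we may replace $\nu_T$ by
$$\frac1{W(T)}\sum_{\Re z_j\le T}D_{\Im z_j}$$
without changing its limit points, all of which have mass $d$.

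Let $E$ be the pull-back of $E_\rr$ to $S^*X$. Modulo compact operators, the norm closure of the operators of order zero is the $C^*$-algebra of continuous sections $b$ of $\mathrm{End}(E)$. We write $\Op(b)$ for a representative. Likewise a continuous field $g$ of Hermitian forms on $E$ defines a bounded Hermitian form $Q_g$ on $L^2$, modulo compact forms. When $g$ is smooth we take $Q_g$ pseudodifferential.

Let $\dot g(w)=\frac d{dt}g(\rr_tw)|_{t=0}$, where $g(w)$ stands for $g(w,w)$. Computing a commutator in flat frames gives, for smooth $g$,
\begin{equation}\label{comm}
2\Im Q_g(Au,u)=Q_{\dot g}(u,u)+(\text{compact form}).
\end{equation}
If $g$ and $\dot g$ are only continuous, there are smooth fields $g'$ such that $(g',\dot g')$ is uniformly as close as we wish to $(g,\dot g)$. This is seen by mollifying in flow boxes.

If $g$ is smooth and positive definite, we choose $Q_g$ to be an inner product equivalent to that of $L^2$. For this inner product, $\Re A$ is self-adjoint with principal symbol $|\xi|$. By (\ref{comm}), $\Im A$ has order zero and principal symbol $a_g=\frac12g^{-1}\dot g$. Let $\mathcal E_T$ be the sum of the generalized eigenspaces with $\Re z_j\le T$, and let $\Pi_T$ be the \emph{orthogonal} projection onto it.

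\begin{lem}\label{local}
For every continuous $b$, we have $W(T)^{-1}\tr(\Pi_T\Op(b))\to\int\tr b\,d\Li$.
\end{lem}
\begin{proof}
Let $(f_k)$ be an orthonormal eigenbasis of $\Re A$, with eigenvalues $t_k$, and let $\Pi^0_T$ be the spectral projection on $\{t_k\le T\}$. For $\Pi_T^0$ the statement is the usual local Weyl law. So it suffices to show that $\|\Pi_T-\Pi_T^0\|_1=o(T^2)$.

Since $\mathcal E_T$ is $A$-invariant, $\tr(\Pi_T(\Re A-T))=\sum_{\Re z_j\le T}(\Re z_j-T)$. The sequences $(\Re z_j)$ and $(t_k)$ obey the same Weyl law, hence
$$\tr\big((\Pi_T-\Pi_T^0)(\Re A-T)\big)=o(T^3).$$
With $\pi_k=\langle\Pi_Tf_k,f_k\rangle\in[0,1]$, this reads
$$\sum_k|\pi_k-1_{t_k\le T}|\,|t_k-T|=o(T^3).$$
Only $O(\epsilon T^2)$ indices satisfy $|t_k-T|\le\epsilon T$. It follows that
$$\|\Pi_T-\Pi_T^0\|_2^2=\sum_k|\pi_k-1_{t_k\le T}|=o(T^2).$$
The difference has rank $O(T^2)$, and Cauchy--Schwarz concludes.
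\end{proof}

From now on $\rr$ is Borel Anosov, and $p_i$ is the projection onto $L_i$ along the other lines. We average the metric along the flow, as in \cite{Sj}. For $L>0$, set
$$g_i(w)=\exp\Big(\frac2L\int_0^L\log\|\rr_tp_iw\|\,dt\Big),\qquad g=\sum_ig_i .$$
Then $g$ is a continuous metric for which the $L_i$ are orthogonal, and
$$\dot g_i=2a_ig_i,\qquad a_i=L^{-1}\log\|\rr_L|_{L_i}\|.$$
The $a_i$ are bounded uniformly in $L\geq1$. Given $\epsilon>0$, for $L$ large we have
\begin{equation}\label{adapted}
\|a_i-\chi_i\|_{L^2(\Li)}\le\epsilon,\qquad\chi_i^--\epsilon\le a_i\le\chi_i^++\epsilon .
\end{equation}
The first bound is the ergodic theorem. The second holds because periodic orbit measures are dense among invariant measures \cite{Sig}. We then choose a smooth metric $g'$ so close to $g$ that, with norms and adjoints taken for $g'$,
\begin{equation}\label{smooth}
\Big\|a_{g'}-\sum_ia_ip_i\Big\|\le\epsilon,\qquad\tr(p_i^*p_i)\le1+\epsilon .
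\end{equation}

\begin{lem}\label{major}
For every convex $f:\R\to\R$, we have $\limsup_{T\to\infty}\int f\,d\nu_T\le\sum_if(\chi_i)$.
\end{lem}
\begin{proof}
Use the inner product $Q_{g'}$, and take an orthonormal basis $(e_j)$ of $\mathcal E_T$ in which $A$ is triangular. Then $\Im z_j=\langle(\Im A)e_j,e_j\rangle$. By Jensen's inequality and Lemma \ref{local},
$$\sum_{\Re z_j\le T}f(\Im z_j)\le\tr\big(\Pi_Tf(\Im A)\big)=W(T)\Big(\int\tr f(a_{g'})\,d\Li+o(1)\Big).$$
By (\ref{adapted}) and (\ref{smooth}), the integral tends to $\sum f(\chi_i)$ as $\epsilon\to0$.
\end{proof}

\subsection{Separated representations}
\begin{propo}\label{separated}
If $\rr$ is separated, the band Weyl law holds.
\end{propo}
\begin{proof}
Fix $\alpha_k\in(\chi^+_{k+1},\chi^-_k)$ for $1\le k<d$, and put $\alpha_0=+\infty$, $\alpha_d=-\infty$. Take $\epsilon$ so small in (\ref{adapted}) that $a_{k+1}<\alpha_k<a_k$ everywhere.

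Let $\mathcal F_R$ be the algebraic span of the generalized eigenvectors with $\Re z_j>R$, and let $\mathcal F_R^i$ be the span of those which also satisfy $\alpha_i<\Im z_j<\alpha_{i-1}$. The generalized eigenvectors of $\Delta_\rr^*$ span a dense subspace, by Keldysh's theorem \cite[Ch.~V]{GK}, and each of them is orthogonal to $\mathcal F_R$ for $R$ large. Therefore the norm of any compact operator restricted to $\mathcal F_R$ tends to $0$ as $R\to\infty$.

We claim that for $R$ large $\mathcal F_R=\bigoplus_i\mathcal F_R^i$, and that
\begin{equation}\label{cone}
\sup\{\|u-\Op(p_i)u\|\ :\ u\in\mathcal F^i_R,\ \|u\|=1\}\longrightarrow0\qquad(R\to\infty).
\end{equation}
The proof follows Lyapunov's inertia theorem for matrices. Fix $1\le k<d$ and $0<\tau<1$, and let $h$ be one of the two forms
$$h_+=\tau\sum_{i\le k}g_i-\sum_{i>k}g_i,\qquad h_-=\sum_{i\le k}g_i-\tau\sum_{i>k}g_i .$$
In both cases $\dot h-2\alpha_kh$ is positive definite. Choose a smooth $h'$ with the same property and within $\tau$ of $h$. For $R$ large and $0\ne u\in\mathcal F_R$, put $u(t)=e^{-it(A-i\alpha_k)}u$, which stays in a finite dimensional subspace of $\mathcal F_R$. By (\ref{comm}),
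$$\frac d{dt}Q_{h'}(u(t),u(t))=2\Im Q_{h'}\big((A-i\alpha_k)u(t),u(t)\big)>0 .$$
This excludes eigenvalues with $\Re z_j>R$ and $\Im z_j=\alpha_k$. If $u$ involves only eigenvalues with $\Im z_j>\alpha_k$, then $u(t)\to0$ as $t\to-\infty$, so $Q_{h'}(u,u)>0$. Similarly $Q_{h'}(u,u)<0$ if $u$ involves only eigenvalues with $\Im z_j<\alpha_k$.

Now let $u\in\mathcal F_R^i$. We use $h_+$ with $k=i$ if $i<d$, and $h_-$ with $k=i-1$ if $i>1$. For $R$ large this gives
$$\sum_{l\ne i}Q_{g_l}(u,u)\le C\tau\|u\|^2,$$
with $C$ independent of $\tau$. As $\tau$ is arbitrary, (\ref{cone}) follows.

We work with the inner product $Q_{g'}$. Let $(e_j)$ be an orthonormal basis of $\mathcal F_R^i\cap\mathcal E_T$ in which $A$ is triangular, and let $n_i(T)$ be its cardinality. For any bounded $B$ we have $\sum_j\|Be_j\|^2\le\tr(\Pi_TB^*B)$. Take $B=\Op(p_i)$ and $R$ large. Then (\ref{cone}), (\ref{smooth}) and Lemma \ref{local} give
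$$n_i(T)\le(1+O(\epsilon))W(T)$$
for $T$ large. Changing $R$ alters $n_i(T)$ by $O(1)$, and $\sum_in_i(T)\sim d\,W(T)$. Since $\epsilon$ is arbitrary, $n_i(T)\sim W(T)$.

Finally, (\ref{smooth}) and (\ref{cone}) show that for $R$ large and $u\in\mathcal F_R^i$,
$$\|(\Im A-\chi_i)u\|\le\|\Op((a_i-\chi_i)p_i)u\|+3\epsilon\|u\| .$$
Hence, by Lemma \ref{local} and (\ref{adapted}), for $T$ large
$$\sum_j|\Im z_j-\chi_i|^2\le\sum_j\|(\Im A-\chi_i)e_j\|^2\le C\epsilon^2W(T),$$
where $C$ does not depend on $\epsilon$. So the $i$-th group of eigenvalues contributes exactly $D_{\chi_i}$ to the limit of $\nu_T$.
\end{proof}

\subsection{Holomorphic families}
Without separation there may be no eigenvalue free strip between two bands. We transport the band Weyl law from a separated representation by plurisubharmonicity instead. For the facts from pluripotential theory, see \cite{Klimek}.

\begin{propo}\label{family}
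Let $(\rr_w)_{w\in\Omega}$ be a holomorphic family of Borel Anosov representations over a connected complex manifold, and assume that $\rr_{w_0}$ is separated for some $w_0$. Then every sequence $T\to\infty$ has a subsequence along which (\ref{band}) holds for all $w$ outside a locally pluripolar set.
\end{propo}
\begin{proof}
By exhaustion and a diagonal argument, we may work on a relatively compact connected open set containing $w_0$, and shrink it slightly when needed. For $w$ near a given $w_1$, the matrices
$$\sum_\gamma\kappa(\gamma^{-1}x)^2\rr_w(\gamma)\rr_{w_1}(\gamma)^{-1}$$
define isomorphisms $E_{\rr_{w_1}}\to E_{\rr_w}$ depending holomorphically on $w$. They turn $\Delta_{\rr_w}$ into a holomorphic family of operators with a fixed principal symbol. So the constant $c$ and the bound on $|\Im z_j(w)|$ can be taken uniform in $w$. By Weyl's inequality for the resolvent, the bound $\#\{\Re z_j(w)\le T\}=O(T^2)$ is also uniform.

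For $\gamma\ne1$ the eigenvalues of $\rr_w(\gamma)$ have distinct moduli. The functions $\log|\mu_i(\gamma)|/\ell(\gamma)$ are therefore pluriharmonic in $w$, and they are uniformly bounded. By the equidistribution of closed geodesics \cite{Bowen}, $\chi_i(w)$ is the limit of their averages over the classes of length at most $L$, as $L\to\infty$. Hence $\chi_i$ is pluriharmonic.

Fix $1\le k<d$, and define the pluriharmonic functions
$$\alpha=\tfrac12(\chi_k+\chi_{k+1}),\qquad U=\sum_{i\le k}(\chi_i-\alpha).$$
With $l=\lfloor\log T\rfloor$ and $x_+=\max(x,0)$, set
$$v_T(w)=\frac1{W(T)}\sum_j\Big(\Im z_j(w)-\alpha(w)-\Re\big[(z_j(w)/T)^l\big]\Big)_+ .$$
For $T$ large, the terms with $\Re z_j\ge2T$ vanish and the others are uniformly bounded. Thus $v_T$ is uniformly bounded. Locally in $w$, the eigenvalues to the left of a suitable line $\Re z=T'\geq2T$ are the roots of a monic polynomial with holomorphic coefficients. The summand is a continuous plurisubharmonic function of $(z,w)$, so its sum over these roots is plurisubharmonic in $w$. Hence $v_T$ is plurisubharmonic.

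For fixed $\epsilon>0$, the term $\Re[(z_j/T)^l]$ tends uniformly to $0$ when $\Re z_j\le(1-\epsilon)T$, and to $+\infty$ when $\Re z_j\ge(1+\epsilon)T$. By (\ref{weyl}) we get, for each $w$,
$$v_T(w)=\int(x-\alpha(w))_+\,d\nu_T(x)+o(1).$$
Lemma \ref{major} gives $\limsup v_T\le U$ pointwise. By Hartogs' lemma, $v_T\le U+\epsilon_T$ uniformly, for some $\epsilon_T\to0^+$. Proposition \ref{separated} gives $v_T(w_0)\to U(w_0)$.

Choose a subsequence along which $\sum(U(w_0)+\epsilon_T-v_T(w_0))<\infty$. The series $\sum(v_T-U-\epsilon_T)$ has non-positive plurisubharmonic terms and is finite at $w_0$. Its sum is therefore plurisubharmonic, and finite outside a pluripolar set. Outside this set $v_T\to U$. We do this successively for each $k$.

Let $w$ be outside the exceptional sets, and let $\nu$ be a limit point of $\nu_T$ along the subsequence. By Lemma \ref{major}, $\nu$ is supported in $[\chi_d,\chi_1]$ and
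$$u(t):=\int(x-t)_+\,d\nu(x)\le u_0(t):=\sum_i(\chi_i-t)_+ .$$
On each interval $[\chi_{k+1},\chi_k]$, the function $u-u_0$ is convex, non-positive and zero at the midpoint, so it vanishes. Thus $u=u_0$ on $[\chi_d,\infty)$. Since $u''=\nu$ and $\nu$ has mass $d$, we conclude that $\nu=\sum D_{\chi_i}$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
A quasi-Fuchsian representation into $\mathrm{SL}_2(\C)$ is Borel Anosov, with $\chi_1^->0$ and $\chi_2^+=-\chi_1^-$. It is therefore separated. Its symmetric powers are Borel Anosov. For $\rho\in\mathcal T(X)$, let $I_-$ and $I_+$ be the infimum and supremum of $\ell(\rho(\gamma))/\ell(\gamma)$. The intervals $[\chi_i^-,\chi_i^+]$ of $\Sym^n\rho$ are then
$$(\tfrac n2-j)\,[I_-,I_+],\qquad j=0,\dots,n.$$
They are disjoint when $(n-2)I_+<nI_-$. This is always true for $n=1,2$, and it is true for all $n$ when $\rho$ is the inclusion $\rho_0$ of $\Gamma$. Part (1) follows from Proposition \ref{separated}.

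The Hitchin representations form the connected component $\mathcal H_d$ of $\Sym^{d-1}\rho_0$ in $\mathrm{Hom}(\Gamma,\mathrm{SL}_d(\R))$. They are Borel Anosov and irreducible, and the Anosov condition is open \cite{Lab}. They are smooth points of $\mathrm{Hom}(\Gamma,\mathrm{SL}_d(\C))$ by \cite{Gold}. So $\mathcal H_d$ is a totally real analytic submanifold, of maximal dimension, of a connected complex manifold $\Omega_d$ of Borel Anosov representations. A pluripolar set meets such a submanifold in a set of measure zero \cite{Sad}. Part (2) follows by applying Proposition \ref{family} to $\Omega_d$, and then to the family $(\Sym^{d-1}\rho)_{\rho\in\Omega_2}$. In both cases the separated point is $\Sym^{d-1}\rho_0$. \qed

\section{Final remarks}
We end with the questions that this paper does not settle.
\begin{itemize}
\item We expect the band Weyl law (\ref{band}) to hold for every representation, which would make $\sigma_0$ optimal in all cases. The obstacle is that eigenvalues are only majorized by singular values. We obtain the reverse inequality either from an eigenvalue free strip or from the pluriharmonicity of the Lyapunov exponents, and neither is available for a general $\rr$.
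\item For Hitchin representations we do not know whether the exceptional set in Theorem \ref{main3} (2) is empty, nor whether the passage to a subsequence can be avoided.
\item We make no claim that the exponent $m(\sigma)$ is sharp for $\sigma>\sigma_0$. Theorem \ref{main2} shows that $m_1(\sigma)$ is not sharp near $\delta$.
\item Theorems \ref{main1} and \ref{main2} show that only finitely many eigenvalues lie outside $\mathcal C_\sigma$ once $\sigma>\min(\delta-\epsilon,\delta_0+\frac14)$, where $\delta_0=\delta(2)/2$ and $\rr$ is arbitrary. The analogue of the Jakobson--Naud conjecture, recalled in \cite{GJ}, would be that this holds for all $\sigma>\delta_0$.
\end{itemize}

\end{document}
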